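\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\mk}[2]{{#1}^{[#2]}}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\begin{document}

\begin{center}
{\LARGE\bf Belyi Maps of Prescribed Type\\[1ex] on Klein Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Belyi's Theorem \cite{Be} links the arithmetic of algebraic curves with
triangle groups and with graphs drawn on surfaces. K\"ock and Singerman
\cite{KS} carried this link over to Klein surfaces. Their main theorem,
completed by K\"ock and Lau \cite{KL} for closed non-orientable surfaces,
says that a compact connected Klein surface can be defined over
$\bar\QQ\cap\RR$ if and only if it admits a Belyi map, and if and only if
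it is the quotient surface of a subgroup of finite index in some extended
triangle group. There the surface has to be compact, and the triangle
group, if it is to be cocompact, depends on the surface.

In this paper we prescribe the group and drop compactness. Let $l,m,n\ge2$
be integers with $1/l+1/m+1/n<1$, and let $\Gamma^*(l,m,n)$ be the extended
triangle group acting on the upper half plane $\cU$. Let $S$ be a connected
Klein surface. If $S$ is compact, assume that one of $l,m,n$ is divisible
by~$6$. Then the following statements are equivalent:

{\em (i) $S$ is not compact, or $S$ can be defined over $\bar\QQ\cap\RR$.

(ii) $S$ admits a Belyi map whose local degrees over $0,1,\infty$ divide
$l,m,n$, respectively.

(iii) $S$ is isomorphic to $\cU/K$ for a subgroup $K$ of $\Gamma^*(l,m,n)$.}

For $l=2$ this also prescribes the type of the map carried by $S$. Thus the
single group $\Gamma^*(2,4,6)$, or $\Gamma^*(2,3,12)$, yields all Klein
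surfaces except the compact ones that cannot be defined over
$\bar\QQ\cap\RR$. The group $\Gamma^*(2,3,7)$ yields all non-compact Klein
surfaces. The inequality on $l,m,n$ is necessary, since otherwise only
surfaces whose double has genus at most~$1$ occur. We have not been able to
decide whether divisibility by $6$ is needed in the compact case; see
Question~(6.2).

For compact surfaces the closest earlier work is that of Buonerba
\cite{Bu}, who answered a question of Bogomolov and Tschinkel \cite{BT} by
bounding the ramification in Belyi's Theorem. His Theorem~B holds over the
field of definition and gives (ii) for the triple $(3,3,12)$, hence for
$(2,3,24)$. His Theorem~A gives local degrees in $\{1,2,3,4,6\}$, but it
does not preserve real structures. In both theorems the permitted local
degrees have least common multiple $12$. We lower this to $6$, which
appears to be new even for Riemann surfaces. For non-compact Riemann
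surfaces, Bishop and Rempe \cite{BR} constructed Belyi functions whose
local degrees are bounded by an unspecified constant. We allow boundary and
non-orientability and obtain every hyperbolic triple.

Section~1 sets up the language. Sections~2 and~3 treat compact surfaces and
the triple $(6,6,6)$. They build on Buonerba's maps to elliptic curves; the
new points are the removal of the local degree $4$ and a reduction to his
last step that is defined over $\RR$. In Section~4 we pass to other
triangle groups. Section~5 deals with non-compact surfaces, and Section~6
collects the results.

\section*{\S 1 Belyi maps of a given type}

In this section we express the problem in terms of rational functions.

Throughout, $S$ is a connected Klein surface, $X$ is its complex double and
$\tau$ is the antiholomorphic involution with $S=X/\langle\tau\rangle$.
Either $X$ is connected or it has two components exchanged by $\tau$. For a
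function or form $g$ on $X$ we put $g^\tau=\overline{\tau^*g}$, and we call
$g$ {\em real} if $g^\tau=g$. We write $e_x(f)$ for the local degree of $f$
at $x$. A triple $(l,m,n)$ is {\em hyperbolic} if $1/l+1/m+1/n<1$.

A holomorphic map from $X$ to a compact Riemann surface is a {\em branched
covering} if every point of the target has a disc neighbourhood such that
each component of its preimage is mapped like $z\mapsto z^e$ on the unit
disc. For compact $X$ this only says that the map is nowhere locally
constant. A {\em Belyi map of type $(l,m,n)$ on $S$} is a real branched
covering $f:X\to\hat\CC$ that is unramified outside $0,1,\infty$ and whose
local degrees over these points divide $l,m,n$. Equivalently, one may
consider the induced morphism from $S$ to the closed upper half plane, as
in \cite{KS}.

{\bf (1.1) Lemma.} {\em Let $(l,m,n)$ be hyperbolic. Then $S$ admits a
Belyi map of type $(l,m,n)$ if and only if $S\cong\cU/K$ for a subgroup $K$
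of $\Gamma^*(l,m,n)$.}

{\em Proof.} Let $\Gamma$ be the orientation preserving subgroup and
$j:\cU\to\hat\CC$ the quotient by $\Gamma$. By Lemma~(3.5) in \cite{KS} we
have $j\circ r=\bar j$ for a generating reflection $r$. Hence $j$ induces a
Belyi map of type $(l,m,n)$ on every $\cU/K$.

Conversely, let $f$ be such a map. By the divisibility condition, each
branch of $f^{-1}\circ j$ continues along every path in $\cU$. This gives
$\pi:\cU\to X$ with $f\circ\pi=j$, which identifies a component of $X$ with
$\cU/K^+$ for some $K^+\subseteq\Gamma$. If $X$ is disconnected, take
$K=K^+$. Otherwise $\tau\circ\pi\circ r$ is another lift of $j$, so it
equals $\pi\circ\gamma$ with $\gamma\in\Gamma$. Then $\gamma r$ induces
$\tau$, and we take $K=\langle K^+,\gamma r\rangle$. \eop

A {\em marking} is a function $w$ from $\hat\CC$ to the positive integers
that is invariant under complex conjugation and equals $1$ outside a finite
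set. Its values are the {\em weights}, and the points of weight $>1$ are
the {\em marks}. We write $\mk{x}{k}$ for a mark $x$ of weight $k$. We
write $(l,m,n)$ for a marking with three real marks of these weights; their
position and order will not matter. The point $\infty$ counts as rational.

A function $f$ has {\em type $w$} if $e_x(f)$ divides $w(f(x))$ for all
$x$. We say that a non-constant $g\in\RR(x)$ {\em reduces $w$ to $w'$}, and
write $w\preceq w'$, if
\[ e_x(g)\,w(x)\ \mbox{ divides }\ w'(g(x))\qquad\mbox{for all }x\in\hat\CC .\]
This relation is transitive, and if $f$ has type $w$ then $g\circ f$ has
type $w'$. The identity allows us to add marks and to replace weights by
multiples.

We need three kinds of rational functions. The first is provided by
Lemma~1.2 of \cite{Bu}.

{\bf (1.2) Lemma.} {\em For every finite set $T\subset\PP^1(\bar\QQ)$ there
is a non-constant $\varphi\in\QQ(x)$, unramified on $T$ and with all local
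degrees at most $2$, such that $\varphi(T)$ and the critical values of
$\varphi$ are rational.} \eop

Next, let $A$ be a set of four rational points and let $a\in A$. The double
cover of $\hat\CC$ branched over $A$ is an elliptic curve $E_A$ with origin
over $a$. Multiplication by an even integer $N>0$ descends to the {\em
Latt\`es map} $L_N\in\QQ(x)$. It sends $A$ to $a$. It has local degree $2$
on $L_N^{-1}(A)\setminus A$ and is unramified elsewhere. So it reduces the
weights $(6,6,6,6)$ on $A$ to $(6,2,2,2)$, with weight $6$ at $a$.

Finally, put $P=x^3+3x^2-6x+1$, $Q=x^3-6x^2+3x+1$ and $R=P^3/Q^3$. Then
\begin{equation}\tag{1.3}
R-1=27\,x(x-1)(x^2-x+1)^3/Q^3 .
\end{equation}

{\bf (1.4) Lemma.} {\em The function $R$ has type $(3,3,3)$ over
$0,1,\infty$, has no rational critical point, and sends $0,1,\infty$ to
$1$. For every other rational $\lambda$, the number $R(\lambda)$ is a
$3$-adic unit different from $1$.}

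{\em Proof.} The zeros of $P$, $Q$ and $x^2-x+1$ are irrational and account
for all $16$ critical points, counted with multiplicity. If
$\lambda\not\equiv-1$ in $\PP^1({\mathbb F}_3)$, then $P/Q\equiv1\bmod3$ at
$\lambda$. Otherwise $P(\lambda)\equiv9$ and $Q(\lambda)\equiv-9\bmod27$.
The rest follows from (1.3). \eop

We shall also use the following construction from \S1.4 of \cite{Bu}. Let
$E_0$ be the elliptic curve $Y^2=Z^3+1$, with origin $O$ and differential
$\omega=dZ/Y$. The function $\rho=Y^2$ is the quotient by its automorphism
group of order $6$. It has local degree $6$ at $O$, $3$ at $(0,\pm1)$ and
$2$ at the points of order $2$, and is unramified elsewhere. Its critical
values are $\infty,1,0$. Let $\pi:V\to\hat\CC$ be a cyclic cover of degree
$6$, and let $H:V\to E_0$ be non-constant and equivariant for an
isomorphism between the two groups of order $6$. Then
$\rho\circ H=G\circ\pi$ for a rational function $G$, and
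\begin{equation}\tag{1.5}
e_{\pi(x)}(G)=e_x(H)\,e_{H(x)}(\rho)/e_x(\pi).
\end{equation}
If $e_x(\pi)=6$ then $H(x)=O$. If $V,\pi,H$ are defined over $\QQ$, so is
$G$.

\section*{\S 2 Reduction to four rational marks}

In this section we remove rational marks one at a time. The scheme,
including the height argument, is that of \S1.5 in \cite{Bu}, where a
quartic curve produces weights dividing $4$. We use instead a form of the
cubic curve in \S3 of \cite{Bu}. A $3$-adic condition then keeps all
weights among the divisors of $6$. We write $v_p$ for the $p$-adic
valuation.

{\bf (2.1) Lemma.} {\em Let $y\in\QQ^\times$ with $v_3(y)\ne0$, and put
$b=(y^3+1)/(y^3-1)$. There is a punctured $3$-adic neighbourhood $\Omega$
of $b^2$ in $\QQ$ with the following property. For each $s_0\in\Omega$
there is $G\in\QQ(s)$ such that

(a) $G$ is unramified at $0,1,\infty,b^2$ and maps these points into
$\{0,1,\infty\}$;

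(b) $G$ has local degree $2$ at $s_0$ and is unramified on
$\Omega\setminus\{s_0\}$;

(c) every critical point other than $s_0$ lies over $\{0,1,\infty\}$ and
has local degree dividing $6$.}

{\em Proof.} Let $V$ be the smooth projective curve
\[(b-1)^2v^3=u(u^2-1)(u^2-b^2).\]
The map $\pi=u^2$ is cyclic of degree $6$, with generator
$(u,v)\mapsto(-u,-\zeta v)$, where $\zeta=e^{2\pi i/3}$. It has local
degree $6$ over $0,\infty$ and $3$ over $1,b^2$, and is unramified
elsewhere. Since $(b+1)/(b-1)=y^3$, the formulae
\[P_+=\left(\frac{v}{y^2u},\ \frac{u+b/u}{b+1}\right),\qquad
P_-=\left(\frac{v}{u},\ \frac{u-b/u}{b-1}\right)\]
define equivariant maps $V\to E_0$ over $\QQ$. With
$\eta=2\,du/(3(b-1)v^2)$ we have
\[P_+^*\omega=y(u^2-b)\eta,\qquad P_-^*\omega=(u^2+b)\eta .\]
The form $\eta$ has a zero of order $6$ over $u=\infty$ and no other zero
or pole. Given $s_0\in\QQ\setminus\{0,1,b^2\}$, choose coprime integers
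$k_+,k_-$ with
\[k_+y(s_0-b)+k_-(s_0+b)=0,\]
and put $H=k_+P_++k_-P_-$. Then $H^*\omega$ is a non-zero multiple of
$(u^2-s_0)\eta$. So $H$ has local degree $2$ over $s_0$ and is unramified
elsewhere. Let $G$ be the induced function. Formula (1.5) gives (a) at
$0,\infty$, and it gives (c) away from $1,b^2$.

As $s_0\to b^2$ in $\QQ_3$, the ratio $k_-/k_+$ tends to $-y^{-2}$. So for
$s_0$ near $b^2$ exactly one of $k_\pm$ is divisible by $3$. Over $1$ and
$b^2$ both $P_\pm$ take values in $\{(0,\pm1)\}$, and these are opposite
points of order $3$. Hence $H$ takes values in $\{(0,\pm1)\}$ there too,
and (1.5) completes (a) and (c).

For (b) it suffices to prove that only finitely many $x\in V$ with $\pi(x)$
rational have $P_+(x)$ and $P_-(x)$ linearly dependent over $\ZZ$. Indeed,
we can then choose $\Omega$ to avoid their images, so that $H$ takes no
torsion value over $\Omega$. The first coordinates of $P_\pm$ differ by a
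constant factor, so the canonical heights $h_\pm$ of $P_\pm(x)$ satisfy
$|h_+-h_-|=O(1)$. If the two points are dependent, one of
$P_+(x)\pm P_-(x)$ has canonical height
\[\bigl(\sqrt{h_+}-\sqrt{h_-}\bigr)^2\le|h_+-h_-|.\]
These points have degree at most $6$ over $\QQ$, and the maps $P_+\pm P_-$
are non-constant. Northcott's theorem gives the finiteness. \eop

{\bf (2.2) Proposition.} {\em Every marking with rational marks and weights
dividing $6$ reduces to such a marking with at most four marks.}

{\em Proof.} Suppose that there are at least five marks. We lower their
number.

If two marks have even weight, move them and a third mark to $0,1,\infty$
and apply $R$. By Lemma~(1.4) these three marks are replaced by
$\mk03,\mk\infty3,\mk16$, and the others keep their weights or merge with
one another. The number of marks of even weight drops, and the total does
not grow. So we may assume that $A=\{0,1,\infty,\lambda\}$ consists of
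marks and that the other marks, which we call {\em extra}, have weight~$3$.

Put $r=R(\lambda)$. If $r=-1$, then the square of $R$ sends $A$ to $1$, has
type $(6,6,6)$ and has no rational critical point. It therefore lowers the
number of marks. Assume $r\ne-1$. Since $r\equiv\pm1\bmod3$, the number
$y=(1+r)/(1-r)$ satisfies $v_3(y)\ne0$. Let $b$ and $\Omega$ be as in
Lemma~(2.1), and let $g$ be the composite of the three functions
\[R,\qquad \frac{x+r}{x-r},\qquad \left(\frac{x^3+1}{x^3-1}\right)^2,\]
applied in this order. They give the reductions
\begin{align*}
(\mk06,\mk12,\mk\infty2,\mk\lambda2)
&\preceq(\mk03,\mk\infty3,\mk16,\mk r2)\\
&\preceq(\mk{(-1)}3,\mk13,\mk y6,\mk\infty2)\\
&\preceq(\mk06,\mk\infty6,\mk{(b^2)}6,\mk16),
\end{align*}
and $g(0)=b^2$.

Take the Latt\`es map $L_N$ for $A$ with origin over $0$, where $N=j!$ is
large. An extra mark whose lifts to $E_A$ are torsion goes to $0$ with
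local degree $2$, which the weight $6$ at $0$ permits. If all extra marks
are of this kind, we are done.

A lift $\tilde x$ of any other extra mark $x$ is a non-torsion element of
the profinite group of points of $E_A$ over a finite extension of $\QQ_3$.
As $j\to\infty$, the points $j!\,\tilde x$ tend to the origin without
reaching it. So for large $j$ the function $g\circ L_N$ is unramified at
$x$ and sends $x$ into $\Omega$.

We now have the marks $0,1,\infty,b^2$ of weight $6$ and some marks of
weight $3$ in $\Omega$. Let $s_0$ be one of the latter and apply the
function $G$ of Lemma~(2.1). All new weights divide $6$. The new marks are
$0,1,\infty$ and the images of the extra marks, so their number has
dropped. \eop

\section*{\S 3 Belyi maps of type $(6,6,6)$ on compact Klein surfaces}

In this section we remove the fourth mark. Put $\delta=1+2\zeta=\sqrt{-3}$.
The first lemma is the construction of \S2 in \cite{Bu}, together with the
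remark that it is real when its parameter is rational. We include the
calculation.

{\bf (3.1) Lemma.} {\em If $y\in\QQ$ is a $2$-adic unit, then
$(\mk\infty6,\mk y3,\mk{(\pm\delta)}3)\preceq(6,6,6)$.}

{\em Proof.} After a change of sign we may write $y=2t+1$, where $t=2a/c$
with $a,c\in\ZZ$ and $c$ odd. Put $C=4(t^3-1)$ and
$D(z)=z^3+(3tz+C)^2$. This cubic has discriminant $108C^3\ne0$. For
$\xi^3=1$ and $p_\xi=-4(t^2+\xi t+\xi^2)$ we have
\[D(z)=(z-p_\xi)^3+\delta^2\bigl((t+2\xi)z-(t+\xi)p_\xi\bigr)^2 .\]
Hence $0$ and the $p_\xi$ are abscissae of points of order $3$ on the
elliptic curve $W^2=D(z)$. The substitution $z=2(t-1)(x-y)$ takes
$y,-\delta,\delta$ to $0,p_\zeta,p_{\bar\zeta}$.

Choose a real point $T$ of order $2$ on this curve. The map
$x\mapsto3x+T$ descends to a real function of $z$, all of whose critical
points have local degree $2$ and lie over $\infty$ and the roots of $D$. It
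sends the four marks to the abscissa of $T$ and is unramified at $\infty$.
So it reduces our marking to the one with weight $6$ at the roots of $D$
and weight $2$ at $\infty$.

Let $V$ be the curve $v^6=D(z)$, let $\pi=z$ and let $\eta=-dz/v^5$. Each
expression $D=(z-p)^3+\ell^2$ with $\deg\ell\le1$ gives an equivariant map
$((p-z)/v^2,\ell/v^3)$ to $E_0$. It pulls $\omega$ back to
$(\ell-\frac23(z-p)\ell')\eta$. Let $P_0$ and $P_1$ be the maps belonging
to $p=0$, $\ell=3tz+C$ and to $p=p_1$, $\ell=\delta((t+2)z-(t+1)p_1)$. Put
$P_2=[-\delta]P_1$, where $[\zeta](Z,Y)=(\zeta Z,Y)$. Complex conjugation
changes the signs of both $\delta$ and $P_1$, so $P_0$ and $P_2$ are
defined over $\QQ$. We find
\[P_0^*\omega=(tz+C)\eta,\qquad P_2^*\omega=((t+2)z+C)\eta .\]
Thus $H=(c+a)P_0-aP_2$ satisfies $H^*\omega=cC\eta$. It has local degree
$3$ at the three points over $z=\infty$ and is unramified elsewhere. At
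each of these points $P_0,P_1,P_2$ have a common value of order $2$, and
$H$ has the same value because $c$ is odd.

By (1.5), the induced function $G\in\QQ(z)$ has simple poles at the roots
of $D$ and a triple zero at $\infty$. All its other ramification comes from
$\rho$. So $G$ completes the reduction. \eop

To reach this marking, Buonerba uses functions with non-real coefficients
and allows weight $4$. We need a different route.

{\bf (3.2) Proposition.} {\em Four rational marks of weight $6$ reduce to
$(6,6,6)$.}

{\em Proof.} Move the marks to $0,1,\infty,a/c$, with $a,c$ coprime
integers. We call $d=v_2(ac(a-c))\ge1$ their {\em depth}; it does not
depend on the ordering. As $Q$ and $x^2-x+1$ have no zero in
$\PP^1({\mathbb F}_2)$, formula (1.3) gives $v_2(R(a/c)-1)=d$. So $R$
preserves depth. Applying it twice, as in the proof of Proposition~(2.2),
we reach the {\em standard form}
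\[(\mk03,\mk\infty3,\mk16,\mk r3),\qquad v_2(r-1)=d .\]

We first arrange that $d=2$. The function $x^2$ reduces the standard form
to the marks $0,1,\infty,r^2$ of weight $6$. If $r=-1$ we are done.
Otherwise the depth grows, and it grows by exactly $1$ if $d\ge2$.

The function $3(x-1)/(x-3)$ takes the standard form to
$(\mk13,\mk33,\mk06,\mk z3)$, where $v_2(z)=d-1$ if $d\ge2$. The polynomial
$x(x-3)^2/4$ has local degrees $2,2,3$ at $3,1,\infty$, with values
$0,1,\infty$. If $d\ge4$, it produces four marks of weight $6$ and depth
$d-3$. Combining the two moves, we obtain the standard form with $d=2$.

Now $(x-r)/(x+r)$ gives $(\mk03,\mk{(\pm1)}3,\mk{u}6)$ with $v_2(u)=1$.
Apply
\[\tfrac{27}4x^2(1-x^2)^2=1-\tfrac14(1-3x^2)^2(4-3x^2).\]
We obtain the marks $0,1,\infty,3h^2$ of weight $6$, where
$h=\frac32u(1-u^2)$ is a $2$-adic unit. Division by $h$ and a Latt\`es map
give
\[(\mk\infty6,\mk02,\mk{(1/h)}2,\mk{(3h)}2).\]
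To this marking we apply the following nine functions in turn. In each row
$y$ is a rational number. In row~1 it is $(3h^2+1)/2h$. In rows 3 and 6 it
is unchanged, and in the other rows it is the image of the previous $y$.
\[\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|l|c}
&\mbox{function}&\mbox{zeros of derivative}&\mbox{new marking}&v_2(y)\\\hline
1&\dfrac{x^2+3}{2x}&x^2-3&\mk\infty6,\mk y2,\mk{(\pm\sqrt3)}2&1\\
2&\dfrac{x(x^2-27)}{9(x^2-3)}&(x^2+9)^2&\mk\infty6,\mk y2,\mk{(\pm i)}3&1\\
3&\dfrac{yx+1}{x-y}&&\mk\infty2,\mk y6,\mk{(\pm i)}3&1\\
4&\dfrac{x^3+3x}2&x^2+1&\mk\infty6,\mk y6,\mk{(\pm i)}6&0\\
5&\dfrac{x(x^2+9)}{3(x^2+1)}&(x^2-3)^2&\mk\infty6,\mk y6,\mk{(\pm\sqrt3)}3&0\\
6&\sigma&&\mk\infty3,\mk y3,\mk{(\pm\sqrt3)}6&0\\
7&\dfrac{x(x^2+9)}{x^2-3}&x^4-18x^2-27&\mk\infty6,\mk y3,\mk\Theta2&0\\
8&\dfrac{x^4-54x^2-243}{8x^3}&(x^2+27)^2&\mk\infty6,\mk y3,\mk02,\mk{(\pm\delta)}3&0\\
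9&\dfrac{x^4-54x^2-243}{8x^3}&(x^2+27)^2&\mk\infty6,\mk y3,\mk{(\pm\delta)}3&0
\end{array}\]
Here $\sigma$ is the real M\"obius involution that exchanges $\infty$ with
$\sqrt3$ and $y$ with $-\sqrt3$, and $\Theta$ is the set of roots of
$x^4-54x^2-243$.

The only multiple poles are the triple poles at $\infty$ in row~4 and at
$0$ in rows 8 and~9. At its critical points the function in row~7 equals
$\pm\sqrt3\,x$, so its critical values form $\Theta$. The last function
sends $\pm3\delta$ to $\pm\delta$ and $\pm\delta$ to $\mp\delta$. It
preserves $2$-adic units, because $(x^2-27)^2-972\equiv8\bmod16$ for a
unit $x$. The other entries follow by substitution. Lemma~(3.1) now
finishes the proof. \eop

{\bf (3.3) Theorem.} {\em Every compact connected Klein surface that can be
defined over $\bar\QQ\cap\RR$ admits a Belyi map of type $(6,6,6)$.}

{\em Proof.} There is a real function $f$ on $X$ with algebraic critical
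values and local degrees at most $2$. If $X$ is connected, take a general
pencil of hyperplane sections defined over $\bar\QQ\cap\RR$. Otherwise one
component of $X$ is defined over $\bar\QQ$, by Lemma~(2.2) in \cite{KS};
take such a pencil there and extend it by symmetry. Apply Lemma~(1.2) to
the critical values of $f$. Then $\varphi\circ f$ has the type of a marking
with rational marks of weight $2$. By Propositions (2.2) and (3.2), this
marking reduces to $(6,6,6)$. \eop

\section*{\S 4 Changing the triangle group}

In this section we construct the fixed real coverings that lead to a given
triple $(l,m,n)$.

If $g\in\RR(x)$ has type $w$, then $g^*w(x)=w(g(x))/e_x(g)$ is a marking,
and $g^*w\preceq w$. We obtain such functions from connected bicoloured
plane graphs. Such a graph determines a rational function with three
critical values, which we may place at any three real points. The local
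degrees are the degrees of the black vertices, of the white vertices and of
the faces, a face with $2k$ sides having degree $k$. If the graph is
symmetric in the real axis, the function can be taken to be real. The
vertices and faces preserved by the symmetry then correspond to real
points.

{\bf (4.1) Proposition.} {\em If $(l,m,n)$ is hyperbolic and $6\mid n$,
then $(6,6,6)\preceq(l,m,n)$.}

{\em Proof.} Call $w$ {\em large} if $(6,6,6)\preceq w$. Suppose that
$6\mid w(x_0)$ for a real point $x_0$. Then $w$ is large in either of the
following situations.

(A) Two other points, both real or conjugate to each other, have weights
with a common divisor $k\ge3$.

(B) Some real function of type $w$ and of odd degree $\ge3$ is unramified
over $x_0$.

For a conjugate pair in (A), the real cyclic cover of degree $k$ branched
at the pair has $k$ real points over $x_0$. For a real pair, move the three
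points to $0,\infty,1$ and use $x^k$. In this case and in (B), the fibre
over $x_0$ has at least three points, one of them real. So it contains
three real points, or a real point and a conjugate pair, and the claim
follows. We now distinguish three cases.

{\em Both $l$ and $m$ are odd}, say $3\le l\le m$. Start from a black
vertex with $l$ white leaves, one of them on the axis. Write
$(m-l)/2=jl+r$ with $0\le r<l$. If $j=0$, attach $r$ pendant edges to the
$(l-1)/2$ leaves above the axis, at most two to each. If $j>0$, attach a
chain of $j$ further such stars at one leaf above the axis, consecutive
stars sharing a white vertex. Then attach one pendant edge to each of $r$
leaves of the last star. Do the same below the axis. The resulting tree has
$m$ edges, black degrees in $\{1,l\}$ and white degrees in $\{1,2,3\}$. It
has a white leaf on the axis and a conjugate pair of leaves, so (A) applies
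to the pulled-back marking.

{\em Both $l$ and $m$ are even}, say $m\ge4$. The function $x^2$ gives
$(m/2,6,6)\preceq(l,m,n)$. If $m/2$ is odd, then $(m/2,3,6)$ is large by
the first case. If $m/2$ is even, use $x^2$ again to get
$(3,6,6)\preceq(2,6,6)$, and apply (A).

{\em $l$ is even and $m$ is odd.} Take a path of $m$ edges on the axis,
starting at a white vertex, and double its last edge. All black vertices
have degree $2$, the white degrees are $1,2,\dots,2,3$, and the faces have
degrees $m$ and $1$. Pulling back $(l,m,n)$, we find real points of weights
\[n,\qquad n/3,\qquad m,\qquad n/2\ \ \bigl(\tfrac{m-3}2\mbox{ times}\bigr),
\qquad l/2\ \ \bigl(\tfrac{m+1}2\mbox{ times}\bigr).\]
If $m\ge7$ or $l\ge6$, use (A). If $m=5$, use (B) for the tree with three
legs of lengths $1,2,2$, branched over the points of weights $n/2,n/3,5$.
If $m=3$ and $l=4$, use (B) for the cubic Chebyshev polynomial, branched
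over points of weights $2,2,3$. If $m=3$ and $l=2$, then $n\ge12$, and the
triple $(n/3,3,n)$ has just been treated. \eop

For non-compact surfaces we need only a covering of genus $1$, and this
exists for all triples. We call a marking $w$ hyperbolic if
$\alpha(w)=\sum_x(1-1/w(x))-2$ is positive. By the Riemann--Hurwitz
formula, $\alpha(g^*w)=\alpha(w)\deg g$.

{\bf (4.2) Lemma.} {\em For every hyperbolic marking $w$ there is a real
rational function of type $w$ and degree at least $2$.}

{\em Proof.} If there is a non-real mark, or if two real marks have weights
with a common factor, use a cyclic cover. Otherwise there are three real
marks with weights divisible by primes $p<q<r$, respectively.

We use weighted trees, as in \cite{PZ}. Consider bicoloured trees whose
edges have multiplicities, such that the total multiplicity is $1$ or $p$
at each black vertex and $1$ or $q$ at each white vertex. Vertices of total
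multiplicity $1$ are called leaves. Draw an edge of multiplicity $k$ as $k$
parallel edges. The bounded faces then have degree $1$, and the degree of
the outer face is the number of edges of the tree. So we need a symmetric
tree with $r$ edges.

A {\em $k$-graft} at a white vertex replaces $k$ of its leaves by one black
vertex, which is joined to it with multiplicity $k$ and carries $p-k$
leaves. This adds $p+1-2k$ edges. The same operation at a black vertex adds
$q+1-2k$ edges. A $1$-graft at a white vertex, followed by a $(p-1)$-graft
at the new black vertex, thus adds $q-p+2$ edges and ends in a white vertex
with $q-p+1$ leaves.

Start from a white centre with $q$ leaves and grow two arms, mirror images
of each other, by $j$ such double steps each. This tree has $q+2j(q-p+2)$
edges. Take the largest $j$ for which this number is at most $r$. The
deficit $d$ is even, and $0\le d\le2(q-p+1)$. We shall make further grafts
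in mirror pairs, at the ends of the arms if $j>0$ and at the centre if
$j=0$.

If $p$ is odd, we can write
\[d=2(p-1)\nu+(p+1-2k),\qquad0\le\nu\le(q-p)/2,\quad1\le k\le p.\]
Make $\nu$ pairs of $1$-grafts and one $k$-graft at the centre. There are
enough leaves, since $q\ge p+2$. If $p=2$, make $d/2$ pairs of $1$-grafts.
This is possible unless $j=0$ and $d\ge q+1$. In that case take $j=1$
instead, and make $q-d/2$ pairs of $2$-grafts.

To draw the tree symmetrically, put the centre and the unpaired grafted
vertex, if there is one, on the axis. Arrange their leaves in mirror pairs,
with any odd leaf on the axis. \eop

{\bf (4.3) Proposition.} {\em For every hyperbolic triple $w=(l,m,n)$ there
is a torus $E=\CC/(\ZZ\lambda+\ZZ\bar\lambda)$ and a non-constant function
$g:E\to\hat\CC$ of type $w$ that commutes with complex conjugation. At some
point $\epsilon\in E$, the integer $w(g(\epsilon))/e_\epsilon(g)$ is at
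least $2$.}

{\em Proof.} Repeated use of Lemma~(4.2) gives pullbacks of $w$ with
arbitrarily large $\alpha$, hence with arbitrarily many marks. Their
weights are bounded. So some pullback has two marks in $\cU$, or four real
marks of the same weight $k$. In the second case move these to $0,\infty$
and two negative numbers, and pull back by $x^k$. In either case we obtain
two marks in $\cU$, say of weights $k_1,k_2$.

Take the covering of the closed upper half plane branched at these two
points, with monodromy
\[(1,\dots,k_1)\qquad\mbox{and}\qquad(k_1-1,\dots,k_1+k_2-2).\]
It is connected and has Euler characteristic $0$, so it is an annulus. Its
double is a torus $\CC/(\ZZ+ih\ZZ)$ with $h>0$, on which we obtain a real
function of type $w$. Pass to the sublattice generated by $\lambda=1+ih$
and $\bar\lambda$. If no point $\epsilon$ existed, the Riemann--Hurwitz
formula would give $\alpha(w)=0$. \eop

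\section*{\S 5 Belyi maps on non-compact Klein surfaces}

In this section $S$ is not compact. We fix a lattice
$\Lambda=\ZZ\lambda+\ZZ\bar\lambda$, a point $\epsilon$ of $E=\CC/\Lambda$
and an integer $p\ge2$. A real holomorphic map from a $\tau$-invariant open
subset of $X$ to $E$ is {\em admissible} if all its critical points have
local degree $p$ and lie over $\{\epsilon,\bar\epsilon\}$.

We shall construct an admissible branched covering $X\to E$. Following
Bishop and Rempe \cite{BR}, we extend over an exhaustion by quasiregular
maps and correct the complex structure at each stage. In place of their
triangulations we use explicit products whose zeros have order $p-1$.

We use standard facts about open Riemann surfaces; see Chapter~3 of
\cite{Fo}. Runge's theorem holds, and there is a holomorphic $1$-form
without zeros. Every class in $H^1(\,\cdot\,,\CC)$ contains a holomorphic
form. In particular, every continuous map to $\CC^\times$ is homotopic to a
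holomorphic one.

{\bf (5.1) Lemma.} {\em There is a real holomorphic $1$-form $\omega_0$ on
$X$ without zeros.}

{\em Proof.} Being connected and non-compact, $S$ has a vector field that
is tangent to the boundary and has no zeros. Lift it to $X$. The
$(1,0)$-form taking the value $1$ on it is continuous and real. It can be
written as $e^g\omega_1$, with $g$ continuous and $\omega_1$ holomorphic
without zeros. Then $e^{g-g^\tau}=\omega_1^\tau/\omega_1$, so $g-g^\tau$ is
holomorphic. Take $\omega_0=e^{(g-g^\tau)/2}\omega_1$. \eop

From now on, lengths and norms refer to $|\omega_0|$. We use local
coordinates $z$ with $dz=\omega_0$, and we write $F'=dF/\omega_0$. The next
lemma is an equivariant form of the correction step in \cite{BR}.

{\bf (5.2) Lemma.} {\em For every compact $\tau$-invariant $U\subset X$ and
every $\varepsilon>0$ there is $\kappa>0$ with the following property. Let
$\mu=\mu^\tau$ be a measurable function supported in $U$, with
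$|\mu|\le\kappa$. Then there is a quasiconformal embedding $\phi$ of a
neighbourhood of $U$ into $X$ that satisfies $\phi_{\bar z}=\mu\phi_z$,
commutes with $\tau$ and moves no point by more than $\varepsilon$.}

{\em Proof.} Choose a relatively compact, smoothly bounded, invariant
neighbourhood $U'$ of $U$. A Cauchy kernel on $X$ and the
Calder\'on--Zygmund inequality give a bounded right inverse
$T:L^4(U')\to W^{1,4}(U')$ of $\partial_{\bar z}$. For small $\kappa$ the
equation $g=\mu(1+\partial_zTg)$ is solved by a Neumann series. Then $u=Tg$
satisfies $u_{\bar z}=\mu(1+u_z)$ and $\sup|u|=O(\kappa)$. The same holds
for $(u+u^\tau)/2$, so we may assume that $u$ is real.

Define $\phi$ near $U$ by $z\mapsto z+u(z)$. This makes sense because our
coordinates differ by translations. The map $\phi$ is quasiregular and
uniformly close to the identity. By the argument principle on coordinate
discs of a fixed radius, it is injective near $U$. \eop

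The shape of $\Lambda$ makes periods easy to adjust. The real $1$-forms are
exactly the forms $\lambda\alpha+\bar\lambda\tau^*\alpha$, where $\alpha$
is any $\RR$-valued $1$-form. The real maps to $E$ are exactly the maps
\begin{equation}\tag{5.3}
\lambda\theta+\bar\lambda\,(\theta\circ\tau),
\end{equation}
where $\theta$ is any map to $\RR/\ZZ$. Let $B\subset X$ be a compact,
invariant, smoothly bounded subsurface, and fix a basis of $H^1(B,\ZZ)$.
Each basis element is the class of the $\alpha$ belonging to some real
holomorphic form: choose a holomorphic representative and symmetrize it.
Rounding coefficients, we see that any real holomorphic form on $B$ differs
from the differential of a real holomorphic map $B\to E$ by a form that is
bounded in terms of $B$ alone.

Choose an exhaustion of $X$ by compact, invariant, smoothly bounded
subsurfaces $U_1,U_2,\dots$, with $U_s$ in the interior $U_{s+1}^\circ$ of
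$U_{s+1}$. We require that $U_s$ meet each component of $X$ in a non-empty
connected set, and that no component of $X\setminus U_s$ be relatively
compact. Put $A_s=U_{s+1}\setminus U_s^\circ$. When $5\mid s$, we also
require that $A_s$ be a collar of $\partial U_s$, and so a union of annuli.
We call $F$ {\em $M$-steep} on a set if $M^3\le|F'|\le e^M$ on that set and
$F'>0$ at its $\tau$-fixed points.

{\bf (5.4) Lemma.} {\em Let $5\mid s$ and $\varepsilon>0$. There is $M_s$
with the following property. Let $F$ be admissible near $U_{s+1}$ and
$M$-steep on $A_s$, for an integer $M\ge M_s$. Then, for arbitrarily large
integers $M'$, there is a map $\tilde F$ such that

(a) $\tilde F$ is admissible near $U_{s+6}$ and $M'$-steep on
$U_{s+6}\setminus U_{s+2}^\circ$;

(b) $\tilde F\circ\phi=F$ on $U_s^\circ$, where $\phi:U_s^\circ\to X$ is a
holomorphic embedding that moves no point by more than $\varepsilon$.}

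{\em Proof.} Put $B=U_{s+7}\setminus U_s^\circ$ and
$B'=U_{s+7}\setminus U_{s+1}^\circ$. Each component of $B$ meets both
$\partial U_s$ and $\partial U_{s+7}$. Hence the circles of $\partial U_s$
form part of a basis of $H_1(B,\ZZ)$.

{\em Step 1: an auxiliary function.} Let $u$ be harmonic on $B$, equal to
$0$ on $\partial U_s$ and to $1$ on $\partial U_{s+7}$. Choose a thin
invariant closed collar $C\subset A_s$ of $\partial U_s$ such that
$\max_Cu<\min_{B'}u$. Adding a bounded holomorphic form to $2N\partial u$,
we can put its periods into $2\pi i\ZZ$. This gives a holomorphic function
$g$ without zeros and with $\log|g|=Nu+O(1)$. For large $N$, the function
$gg^\tau$ is smaller in modulus everywhere on $C$ than anywhere on $B'$. A
suitable power $h$ of a suitable positive multiple of $gg^\tau$ therefore
satisfies
\[\log|h|<-2\ \mbox{ on }C,\qquad\log|h|>1\ \mbox{ on }B',\qquad
dh\ne0\ \mbox{ where }-2\le\log|h|\le1 .\]
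The function $h$ is real, and it is positive at the fixed points of $\tau$.
It does not depend on $F$. Below, $c$ denotes positive constants that are
independent of $F$, $M$ and the integer $k$ of Step~3.

{\em Step 2: extending $F'$.} Near $A_s$ we can write $F'=g_1g_1^\tau$ with
$g_1$ holomorphic. On two annuli exchanged by $\tau$, take $g_1=F'$ on one
and $g_1=1$ on the other. On an invariant annulus, $\tau$ reflects each
boundary circle, and $F'$ is positive at its two fixed points. So $F'$ has
even winding number, and we take the square root that is positive at one
of these points.

Choose a holomorphic function $g_2$ without zeros near $B$ that has the
same winding numbers as $g_1$ on $A_s$. By Runge's theorem,
$\log(g_1/g_2)$ can be approximated on $A_s$ by meromorphic functions with
poles only in $U_s^\circ$. Thus there is a holomorphic function
$a=g_3g_3^\tau$ without zeros on $B$ such that $|a-F'|\le\frac12$ on $A_s$.
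We have no control over the size of $a$ on $B'$.

{\em Step 3: enlarging the derivative.} For $j\ge1$ put
\[N_j=M^{2^j},\qquad t_j=-2^{-j},\qquad\Pi_j=1+(e^{-t_j}h)^{N_j}.\]
For $k\ge1$ consider the real holomorphic form
\[\eta=a\,(\Pi_1\cdots\Pi_k)^{p-1}\,\omega_0\]
on $B$. We call $Z_j=\{\,|\log|h|-t_j|\le2^{-j-2}\}$ the $j$-th {\em zone}.
The zones are disjoint and lie in $A_s\setminus C$. For large $M$ we have
$\exp(-2^{-j-2}N_j)\le N_j^{-4}$ for all $j$. So $|\Pi_j-1|\le N_j^{-4}$
where $|h|$ is below the $j$-th zone, and $|\Pi_j|\ge N_j^4-1$ where it is
above.

In the local coordinate $\log h$, the zeros of $\Pi_j$ are the simple zeros
$t_j+(2\nu+1)\pi i/N_j$, $\nu\in\ZZ$. For $j\le k$, surround each of them
by the disc $D$ of radius $1/N_j$ in this coordinate, and let $D'$ be the
concentric disc of half that radius. The discs $D$ are disjoint and lie in
their zones. No centre is fixed by $\tau$, so they are exchanged in pairs.
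Outside the discs $D'$, each $|\Pi_j|$ has an absolute positive lower
bound. Therefore, outside these discs,
\begin{equation}\tag{5.5}
|\eta|\ge M^3/c\ \mbox{ on }A_s,\qquad
|\eta|\ge MN_j/c\ \mbox{ on }Z_j\quad(j\le k).
\end{equation}
For the second bound we use $M^3=MN_1$ if $j=1$, and $|\Pi_{j-1}|\ge N_j$
on $Z_j$ if $j>1$.

On $C$ the product $(\Pi_1\cdots\Pi_k)^{p-1}$ differs from $1$ by at most
$ce^{-M^2}$, while $|a|\le2e^M$. So $|\eta-dF|\le1$ on $C$ for large $M$.

{\em Step 4: periods and critical values.} By the remarks on periods above,
there is a real holomorphic map $G_0:B\to E$ with $|dG_0-\eta|\le c$. We
can also require that $dG_0$ and $dF$ have the same periods on $C$. Indeed,
the circles of $\partial U_s$ are part of a homology basis, and $\eta-dF$
has bounded periods on them.

By (5.3), the difference $F-G_0$ lifts on $C$ to a real $\CC$-valued
function of $C^1$-norm at most $c$. Multiply it by a fixed invariant
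cut-off function that equals $1$ near $\partial U_s$ and vanishes near the
rest of $\partial C$. Add the result to $G_0$, and extend this map by $F$
over $U_s$.

Next choose one disc $D\subset Z_j$, with centre $x_0$, from each pair. On
$D$ the map
\[x\longmapsto\epsilon+\int_{x_0}^x\eta-G_0(x)\]
has a lift to $\CC$ of $C^1$-norm at most $c$. Multiply the lift by a
cut-off function that is supported in the interior of $D$, equals $1$ on
$D'$ and has gradient at most $cN_j$. Add the result to $G_0$, and make the
symmetric change on $\tau D$.

We obtain a smooth real map $G:U_{s+7}\to E$. On each $D'$ it is
holomorphic with a single critical point, which has local degree $p$ and
value $\epsilon$ or $\bar\epsilon$. On the rest of $A_s$, (5.5) gives
$|dG-\eta|\le c|\eta|/M$. So $G$ is a local diffeomorphism there if $M$ is
large. Its Beltrami coefficient $\mu$ is real, is supported in $A_s$, and
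satisfies $|\mu|\le c/M$, {\em uniformly in $k$}.

{\em Step 5: conclusion.} We may assume that $\varepsilon$ is small. Choose
$M_s$ so that the estimates above hold and Lemma~(5.2) applies to $\mu$ on
$U_{s+7}$. Then $\tilde F=G\circ\phi^{-1}$ is holomorphic and admissible
near $U_{s+6}$, and it satisfies (b).

Keep $F,M,a$ fixed and let $k$ grow. On $B'$ we have
\[e^{N_k}-1\le|\Pi_1\cdots\Pi_k|^{p-1}\le e^{cN_k}.\]
So for large $k$ we have $e^{N_k/2}\le|G'|\le e^{2cN_k}$ on $B'$, and
$G'>0$ at the fixed points of $\tau$ in $B'$. The map $\phi^{-1}$ sends
$U_{s+6}\setminus U_{s+2}^\circ$ into the interior of $B'$. It is
holomorphic there, and by Cauchy's estimate its derivative is within
$\frac12$ of $1$. Hence (a) holds with $M'=N_k^2$ for all large $k$. \eop

{\bf (5.6) Theorem.} {\em A non-compact connected Klein surface admits a
Belyi map of every hyperbolic type $(l,m,n)$.}

{\em Proof.} Take $E$, $g$ and $\epsilon$ from Proposition~(4.3), and let
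$p$ be the integer given there. It suffices to find an admissible branched
covering $F:X\to E$, for then $g\circ F$ has type $(l,m,n)$.

In this proof $s$ and $t$ run through the positive multiples of $5$. Choose
$\varepsilon_s>0$ decreasing so fast that $\sum_{t\ge s}\varepsilon_t$ is
small in terms of $U_1,\dots,U_s$. Let $M_s$ be the corresponding bounds
from Lemma~(5.4). Enlarge them so that every path crossing $A_{s-2}$ has
length at least $2/M_s^3$.

For large $M$, rounding the periods of $2M^3\omega_0$ on $U_7$ gives a real
holomorphic map $F_5$ that is $M$-steep on $U_7$. It has no critical
points, so it is admissible. Lemma~(5.4) now yields maps $F_s$ and
embeddings $\phi_s$ with $F_{s+5}\circ\phi_s=F_s$ on $U_s^\circ$. Each
$F_s$ is admissible near $U_{s+1}$, and is $M$-steep on
$U_{s+1}\setminus U_{s-3}^\circ$ for some $M\ge M_s$.

On a fixed neighbourhood of $U_{s-1}$ we have
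\[F_t=F_s\circ\phi_s^{-1}\circ\phi_{s+5}^{-1}\circ\dots\circ\phi_{t-5}^{-1}
\qquad(t>s).\]
The composites of the inverse maps are holomorphic and uniformly close to
the identity. By Montel's theorem, a subsequence of the $F_t$ converges to
a real holomorphic map $F:X\to E$. Near $U_{s-1}$ it has the form
$F_s\circ\psi_s$, where $\psi_s$ is close to the identity and
$|\psi_s'-1|\le\frac12$. So $F$ is admissible, and $|F'|\ge M_s^3/2$ on
$A_{s-2}$.

It follows that every path of finite length for $|dF|$ stays in a compact
set, and hence converges. So all smooth paths in
$E\setminus\{\epsilon,\bar\epsilon\}$ lift, and $F$ is a covering over this
set. Moreover, every lift of a radius ending at $\epsilon$ or
$\bar\epsilon$ ends at a point of $X$. Thus $F$ is a branched covering.
\eop

\section*{\S 6 Maps of prescribed type on Klein surfaces}

It remains to collect the results and to state them for maps.

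We use the theory of Bryant and Singerman \cite{BS}, as recalled in \S4 of
\cite{KS}. Loops and free edges are allowed, and so are infinite graphs if
$S$ is not compact. We say that a map has {\em type dividing $(m,n)$} if,
on the complex double, all vertex valencies divide $m$ and all face sizes
divide $n$. Then $\Gamma^*(2,m,n)$ acts transitively on the blades, and the
stabilizer of a blade is a {\em map subgroup}. Conversely, for
$K\subseteq\Gamma^*(2,m,n)$ the regular tessellation of $\cU$ of type
$(m,n)$ descends to such a map on $\cU/K$, with map subgroup $K$.

{\bf (6.1) Theorem.} {\em Let $(l,m,n)$ be a hyperbolic triple and let $S$
be a connected Klein surface. If $S$ is compact, assume that one of $l,m,n$
is divisible by $6$. Then the following are equivalent:

(i) $S$ is not compact, or $S$ can be defined over $\bar\QQ\cap\RR$.

(ii) $S$ admits a Belyi map of type $(l,m,n)$.

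(iii) $S\cong\cU/K$ for a subgroup $K$ of $\Gamma^*(l,m,n)$.

If $l=2$, they are also equivalent to:

(iv) $S$ carries a map of type dividing $(m,n)$ whose map subgroup $K$
satisfies $S\cong\cU/K$.}

{\em Proof.} Statement (i) implies (ii) by Theorem~(5.6) if $S$ is not
compact, and by Theorem~(3.3) and Proposition~(4.1) if it is. A compact
Klein surface with a Belyi map can be defined over $\bar\QQ\cap\RR$, by
Theorem~(2.6) in \cite{KS} together with \cite{KL}. So (ii) implies (i).
Lemma~(1.1) shows that (ii) and (iii) are equivalent, and the remarks above
do the same for (iii) and (iv). \eop

{\bf (6.2) Question.} Does Theorem~(6.1) hold for compact surfaces and
every hyperbolic triple, for instance for $(2,3,7)$? Our proof does not
decide this. It passes through the quotient of $E_0$ by a group of order
$6$, and this forces an entry divisible by $6$.

\begin{thebibliography}{KS}

\bibitem[Be]{Be} {\sc G.~V.~Belyi}, On Galois extensions of a maximal
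cyclotomic field, {\em Math.\ USSR Izv.} {\bf 14} (1980), 247--256.

\bibitem[BR]{BR} {\sc C.~J.~Bishop} and {\sc L.~Rempe}, Non-compact Riemann
surfaces are equilaterally triangulable, arXiv:2103.16702.

\bibitem[BT]{BT} {\sc F.~Bogomolov} and {\sc Y.~Tschinkel}, Unramified
correspondences, arXiv:math/0202223.

\bibitem[BS]{BS} {\sc R.~P.~Bryant} and {\sc D.~Singerman}, Foundations of
the theory of maps on surfaces with boundary, {\em Quart.\ J.\ Math.\
Oxford (2)} {\bf 36} (1985), 17--41.

\bibitem[Bu]{Bu} {\sc F.~Buonerba}, Belyi maps with bounded ramification
and universal curves, arXiv:2612.27302.

\bibitem[Fo]{Fo} {\sc O.~Forster}, {\em Lectures on Riemann Surfaces},
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem[KL]{KL} {\sc B.~K\"ock} and {\sc E.~Lau}, A note on Belyi's
theorem for Klein surfaces, {\em Q.\ J.\ Math.} {\bf 61} (2010), 103--107.

\bibitem[KS]{KS} {\sc B.~K\"ock} and {\sc D.~Singerman}, Real Belyi theory,
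{\em Q.\ J.\ Math.} {\bf 58} (2007), 463--478; arXiv:math/0609844.

\bibitem[PZ]{PZ} {\sc F.~Pakovich} and {\sc A.~K.~Zvonkin}, Minimum degree
of the difference of two polynomials over $\QQ$, and weighted plane trees,
{\em Selecta Math.\ (N.S.)} {\bf 20} (2014), 1003--1065.

\end{thebibliography}

\end{document}
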